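\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\SSYT}{\mathrm{SSYT}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\cDes}{\mathrm{cDes}}
\newcommand{\sS}{\mathrm{s}}
\newcommand{\hH}{\mathrm{h}}
\newcommand{\pP}{\mathrm{p}}
\newcommand{\kprom}{\hat{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tor}{\mathcal{T}}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\cdes}{cdes}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\wt}{wt}
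\DeclareMathOperator{\Hom}{Hom}

\title{Cyclic sieving refined by cyclic descents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Alexandersson, Linusson, Potka and Uhlin that promotion on
rectangular standard Young tableaux with a fixed number of cyclic descents exhibits the
cyclic sieving phenomenon (CSP). We extend the result to direct sums of rectangles, to
finer statistics, and to semistandard tableaux of uniform content. Moreover, for every
skew shape that has cyclic descents, we show that a CSP with the major index exists if
and only if one refined by cyclic descents exists.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper starts from a conjectured refinement of a theorem of B.~Rhoades.
Let $\lambda=(n^m)$ be a rectangle with $N=nm$ boxes, and put
\[
\kappa(\lambda)=n\binom m2,\qquad f^\lambda(q)=\sum_{T\in\SYT(\lambda)}q^{\maj(T)}.
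\]
Promotion $\partial$ generates an action of the cyclic group $C_N$ on $\SYT(\lambda)$.
Rhoades~\cite{Rh} showed that $q^{-\kappa(\lambda)}f^\lambda(q)$ encodes this action in
the following sense.

\begin{definition}[Cyclic sieving, \cite{RSW}]
Let $C_N=\langle\rho\rangle$ act on a finite set $X$, and let $f$ be a Laurent
polynomial. We call $(X,C_N,f(q))$ a \emph{CSP triple} if, whenever $N=rd$ and $\zeta$
is a primitive $r$th root of unity, $f(\zeta)$ is the number of fixed points of $\rho^d$.
\end{definition}

Rhoades also gave each $T\in\SYT(\lambda)$ a cyclic descent set, which promotion
rotates. Hence promotion preserves the set $\SYT_{\cdes}(\lambda,k)$ of tableaux with
$k$ cyclic descents. Let $f_k^\lambda(q)$ be the major index generating polynomial of
this set. P.~Alexandersson, S.~Linusson, S.~Potka and J.~Uhlin \cite[Section~4]{ALPU}
proved that
\begin{equation}\label{eq:conj}
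\left(\SYT_{\cdes}(\lambda,k),\ \langle\partial\rangle,\
q^{-\kappa(\lambda)}f_k^\lambda(q)\right)
\end{equation}
is a CSP triple when $m=2$, and conjectured the same for all rectangles.

The two-row case is also treated by M.~Bousquet-M\'elou and C.~Krattenthaler~\cite{BK},
in the language of plane trees. A related two-row result was announced by C.~Ahlbach,
B.~Rhoades and J.~Swanson, as reported in \cite{ALPU}. For words under rotation, a
refinement by cyclic descents is due to Ahlbach and Swanson~\cite{AS}.
S.~Pfannerer~\cite{Pf} has extended Rhoades's theorem in another direction, to signed
tableaux. We know of no earlier proof of \eqref{eq:conj} for a rectangle with more than
two rows and columns.

We prove the conjecture, and then extend it by varying the statistic, the shape and the
content.

\subsection{Overview of our results}

The direct sum $D\oplus D'$ of two skew shapes has $D$ strictly southwest of $D'$.
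A \emph{rectangle sum} is a shape $D=R_1\oplus\dots\oplus R_p$ where each $R_j$ is a
rectangle, and we set $\kappa(D)=\sum_j\kappa(R_j)$. For $T\in\SYT(D)$, let $T^{(j)}$ be
the standardization of the restriction of $T$ to $R_1\oplus\dots\oplus R_j$. The
following is the main result of Section~\ref{sec:rect}.

\begin{theorem}\label{thm:main}
Let $D=R_1\oplus\dots\oplus R_p$ be a rectangle sum. Given integers $k_1,\dots,k_p$, let
$X$ be the set of $T\in\SYT(D)$ with $\cdes(T^{(j)})=k_j$ for all $j$. Then
\[
\Bigl(X,\ \langle\partial\rangle,\ \sum_{T\in X}q^{\maj(T)-\kappa(D)}\Bigr)
\]
is a CSP triple. In particular, \eqref{eq:conj} is a CSP triple for every rectangle
$\lambda$ and every $k$.
\end{theorem}

When every $R_j$ is a single row, the tableaux are words and we recover the main
theorem of \cite{AS}.

For two-row rectangles one can fix much more than the number of cyclic descents. View
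$T\in\SYT((n,n))$ as a non-crossing matching, and call an edge \emph{short} if its
endpoints are cyclically consecutive. Delete all short edges with their endpoints, and
repeat until nothing is left. The \emph{profile} of $T$ is $(k_1,k_2,\dots)$, where
$k_i$ edges are deleted in round $i$. The theorem in \cite{ALPU} fixes only $k_1$.

\begin{theorem}\label{thm:prune}
Let $X$ be the set of tableaux in $\SYT((n,n))$ with a given profile. Then
$\bigl(X,\langle\partial\rangle,\sum_{T\in X}q^{\maj(T)-n}\bigr)$ is a CSP triple.
\end{theorem}

In Section~\ref{sec:skew} we turn to arbitrary skew shapes. By R.~Adin, V.~Reiner and
Y.~Roichman~\cite{ARR}, cyclic descents exist precisely for the shapes that are not
connected ribbons. For all these shapes we determine when a refined CSP exists.

\begin{theorem}\label{thm:skew}
Let $D$ be a skew shape with $N$ boxes which is not a connected ribbon, and fix a cyclic
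descent map on $\SYT(D)$. For $g\mid N$ and $c\in\Z$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\zeta^{-c}f^D(\zeta)\geq0$ for every $g$th root of unity $\zeta$.
\item[(b)] Some action of $C_g$ makes $(\SYT(D),C_g,q^{-c}f^D(q))$ a CSP triple.
\item[(c)] There is an action of $C_g=\langle\rho\rangle$ on $\SYT(D)$ such that
$\cDes(\rho T)=\cDes(T)+N/g$ for all $T$, and
\[
\left(\SYT_{\cdes}(D,k),\ \langle\rho\rangle,\ q^{-c}f^D_k(q)\right)
\]
is a CSP triple for every $k$.
\end{enumerate}
\end{theorem}

Existence results of type (b) are due to Alexandersson, Pfannerer, Rubey and
Uhlin~\cite{APRU}. As in their work, the action is obtained by counting orbits and is
not explicit.

In Section~\ref{sec:uniform} we allow repeated entries. Let $S$ be a semistandard
tableau with entries in $[N]$, and let $\kprom_N$ be semistandard promotion. For $i<N$,
let $\des_i(S)$ be the number of pairs formed by bracketing letters $i+1$ with later
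letters $i$ in the row reading word. Put $\des_N(S)=\des_1(\kprom_NS)$ and
\[
\cdes(S)=\sum_{i=1}^N\des_i(S),\qquad \maj(S)=\sum_{i=1}^{N-1}i\des_i(S).
\]
On standard tableaux these are the usual statistics.

\begin{theorem}\label{thm:uniform}
Let $N\geq2$ and let $D$ be a rectangle sum with $aN$ boxes. Let $X$ be the set of
semistandard tableaux of shape $D$ and content $(a^N)$ with $\cdes(S)=k$. Then
\[
\Bigl(X,\ \langle\kprom_N\rangle,\ \sum_{S\in X}q^{\maj(S)-\kappa(D)}\Bigr)
\]
is a CSP triple.
\end{theorem}

For a single rectangle, summing $q^{\maj}$ over all $k$ gives the cocharge
Kostka--Foulkes polynomial \cite{LLT}. Thus Theorem~\ref{thm:uniform} refines the
uniform content case of the CSP of B.~Fontaine and J.~Kamnitzer~\cite{FK}.

We end the introduction with a comment on methods. Theorems~\ref{thm:main}
and~\ref{thm:prune} come from a transfer theorem, which shows that refined sieving on
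standard tableaux is equivalent to unrefined sieving on semistandard tableaux. The
latter is known from \cite{Rh}. Theorem~\ref{thm:skew} also needs a positivity
statement, which we obtain from the homology of the Steinberg torus.
Theorem~\ref{thm:uniform} is proved with affine crystals.

\section{Preliminaries}

We follow \cite{Mac} for symmetric functions, and draw diagrams in English notation.
We identify $[N]=\{1,\dots,N\}$ with $\Z_N$. If $A$ is a set or multiset on $\Z_N$, then
$\Sigma A$ is the sum of its elements modulo $N$.

\subsection{Tableaux and promotion}

A \emph{descent} of $T\in\SYT(D)$ is an $i$ such that $i+1$ is in a lower row than $i$.
The descents form the set $\Des(T)$, and $\maj(T)$ is their sum. Let $\SSYT(D,\ell)$ be
the set of semistandard tableaux with entries in $[\ell]$. Such a tableau $S$ has a
content $\alpha=(\alpha_1,\dots,\alpha_\ell)$, and we define
\[
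\wt(S)=\sum_{i=1}^{\ell}(\ell-i)\alpha_i,\qquad\text{so that}\qquad
\sum_{S\in\SSYT(D,\ell)}q^{\wt(S)}=\sS_D(1,q,\dots,q^{\ell-1}).
\]
The standardization $\st(S)$ numbers equal entries from left to right. It is a
bijection from the tableaux of content $\alpha$ to the standard tableaux with
$\Des(T)\subseteq\{\alpha_1,\alpha_1+\alpha_2,\dots\}$.

Let $D$ be a rectangle sum with $N$ boxes. \emph{Promotion} $\kprom_\ell$ acts on
$\SSYT(D,\ell)$ one rectangle at a time: delete the entries $\ell$, slide the rest to
the southeast by jeu de taquin, add one to each entry, and fill the empty boxes with
ones. It rotates the content, and $\kprom_\ell^{\,\ell}$ is the identity
\cite{Rh,Sh}. We write $\partial$ for $\kprom_N$ on $\SYT(D)$. The \emph{cyclic descent
set} $\cDes(T)$ is $\Des(T)$ with $N$ added if $1\in\Des(\partial T)$, and
$\cdes(T)=|\cDes(T)|$. Note that $\maj(T)\equiv\Sigma\,\cDes(T)\pmod N$.

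\begin{lemma}\label{lem:prom}
Let $D$ be a rectangle sum.
\begin{enumerate}
\item If $S\in\SSYT(D,\ell)$ has content $\alpha$, then
$\st(\kprom_\ell S)=\partial^{\alpha_\ell}\st(S)$.
\item We have $\cDes(\partial T)=\cDes(T)+1$. This set is nonempty unless $D$ is a
single row.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In a rectangle, the entries $\ell$ end the bottom row. In each of the $\alpha_\ell$
applications of $\partial$, the hole first moves left past the remaining large entries.
It then performs on the other entries of $\st(S)$ one of the slides that define
$\kprom_\ell$. Slides commute with standardization, and the new entries occupy the start
of the top row. This proves the claim for one rectangle. In a rectangle sum, $\partial$
slides only in the rectangle containing $N$, and adds one modulo $N$ to the set of
entries of every rectangle. So the $\alpha_\ell$ largest labels become
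$1,\dots,\alpha_\ell$ in the same left-to-right order, and the claim follows.

(2) Slides preserve descents, so for $i\leq N-2$ we have $i\in\Des(T)$ if and only if
$i+1\in\Des(\partial T)$. Since $\partial^N=1$, it follows for all $i\in[N]$ that
$i\in\cDes(T)$ if and only if $1\in\Des(\partial^{1-i}T)$. This gives the first
statement. If $T$ has no descent, then $D$ is a sum of rows. Then $\partial$ rotates the
word recording the row of each entry, and a non-constant word has a cyclic descent.
\end{proof}

\subsection{Symmetric functions at roots of unity}

Let $V_r$ be the ring endomorphism with $V_r\hH_n=\hH_{n/r}$ if $r\mid n$, and
$V_r\hH_n=0$ otherwise. It is adjoint to $f\mapsto f(x_1^r,x_2^r,\dots)$, and
$V_rV_s=V_{rs}$. Also, $(V_rf)(z_1,\dots,z_e)$ is the value of $f$ at the $re$ numbers
that are $r$th roots of $z_1,\dots,z_e$.

\begin{theorem}[Rhoades]\label{thm:rhoades}
Let $D$ be a rectangle sum, let $\ell=re$, and let $\zeta$ be a primitive $r$th root of
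unity. Then
\[
\sum_{\substack{S\in\SSYT(D,\ell)\\ \kprom_\ell^{\,e}S=S}}
z_1^{\alpha_1(S)}\cdots z_e^{\alpha_e(S)}=\zeta^{-\kappa(D)}(V_r\sS_D)(z_1,\dots,z_e).
\]
In particular, $\bigl(\SSYT(D,\ell),\langle\kprom_\ell\rangle,
q^{-\kappa(D)}\sS_D(1,q,\dots,q^{\ell-1})\bigr)$ is a CSP triple.
\end{theorem}
\begin{proof}
Both sides are multiplicative under direct sums, so let $D=(n^m)$. We may assume
$m\leq\ell$. Let $G\in GL_\ell$ send the $i$th basis vector to the next one, and the
last to $(-1)^{m-1}$ times the first. The irreducible module of highest weight $D$ has a
weight basis indexed by $\SSYT(D,\ell)$ which $G$ permutes by $\kprom_\ell$; see
\cite[Prop.~5.5]{Rh} and \cite[Thm.~2.2]{Lam}. The left-hand side is therefore the trace
of $G^e\,\mathrm{diag}(z_1,\dots,z_e,1,\dots,1)$. The eigenvalues of this matrix are the
$r$th roots of the numbers $(-1)^{m-1}z_j$. So the trace is zero if $r\nmid mn$, and
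otherwise it is $(-1)^{(m-1)mn/r}V_r\sS_D(z)=\zeta^{-\kappa(D)}V_r\sS_D(z)$.
\end{proof}

The last statement of Theorem~\ref{thm:rhoades} is \cite[Thm.~1.4]{Rh} for a rectangle,
and it is the only part used in Section~\ref{sec:rect}.

\subsection{Cyclic descents for skew shapes}

A \emph{cyclic descent map} assigns to each $T\in\SYT(D)$ a set
$\emptyset\subsetneq\cDes(T)\subsetneq[N]$ with $\cDes(T)\cap[N-1]=\Des(T)$, so that the
fibre sizes
\[
F_D(J)=|\{T\in\SYT(D):\cDes(T)=J\}|
\]
satisfy $F_D(J+1)=F_D(J)$. Such a map exists if and only if $D$ is not a connected
ribbon \cite[Thm.~1.1]{ARR}.

For nonempty $J=\{j_1<\dots<j_k\}\subseteq[N]$, let
\[
\hH_J=\hH_{j_2-j_1}\cdots\hH_{j_k-j_{k-1}}\hH_{N+j_1-j_k},\qquad
\tilde\sS_J=\sum_{\emptyset\neq I\subseteq J}(-1)^{|J\setminus I|}\hH_I .
\]
The $\tilde\sS_J$ are the affine ribbon Schur functions of \cite{ARR}. By rotating $J$
so that it contains $N$ and standardizing, we see that $\langle\sS_D,\hH_J\rangle$
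tableaux have $\cDes(T)\subseteq J$. Hence
\begin{equation}\label{eq:fibre}
F_D(J)=\langle\sS_D,\tilde\sS_J\rangle .
\end{equation}
In particular, the major index generating polynomial $f_k^D(q)$ of $\SYT_{\cdes}(D,k)$
does not depend on the choice of map. As before, $f^D=\sum_kf_k^D$.

\subsection{Overview of refined cyclic sieving on tableaux}

Table~\ref{tab} compares the results of this paper with the earlier ones.

\begin{table}[!ht]
\centering
\begin{tabular}{llll}
\toprule
Set & Fixed statistic & Action & Reference\\
\midrule
Words & nested $\cdes$ & rotation & \cite{AS}\\
Two-row rectangular SYT & $\cdes$ & promotion & \cite{ALPU}\\
\midrule
SYT of a rectangle sum & nested $\cdes$ & promotion & Theorem~\ref{thm:main}\\
Two-row rectangular SYT & profile & promotion & Theorem~\ref{thm:prune}\\
SYT of a non-ribbon shape & $\cdes$ & not explicit & Theorem~\ref{thm:skew}\\
Rectangle sum, content $(a^N)$ & $\cdes$ & promotion & Theorem~\ref{thm:uniform}\\
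\bottomrule
\end{tabular}
\caption{Refinements of cyclic sieving with the major index.}\label{tab}
\end{table}

\section{Rectangles and a transfer theorem}\label{sec:rect}

We pair a standard tableau with a multiset containing its cyclic descents. This is the
cyclic form of the theory of $P$-partitions; compare \cite{AGRR}. The new ingredient is
that these pairs carry two rotations, which we compare.

\subsection{Two rotations}

Fix $N,\ell\geq1$. A \emph{cut sequence} is a weakly increasing integer sequence
$y=(y_i)_{i\in\Z}$ with $y_{i+\ell}=y_i+N$. Let $\mathcal C$ be the set of these. Write
$\bar y\subseteq\Z_N$ for the set of residues of the $y_i$, and
$\Sigma y=y_1+\dots+y_\ell$. The group
\[
\Gamma=\langle u,v: uv=vu,\ u^Nv^\ell=1\rangle
\]
acts on $\mathcal C$ by $(uy)_i=y_i+1$ and $(vy)_i=y_{i-1}$. We have
\begin{equation}\label{eq:shift}
\Sigma(uy)=\Sigma y+\ell,\qquad \Sigma(vy)=\Sigma y-N,
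\end{equation}
so each of $\langle u\rangle$ and $\langle v\rangle$ acts freely.

Each $\langle v\rangle$-orbit has exactly one member with
$1\leq y_1\leq\dots\leq y_\ell\leq N$. So $\mathcal C/v$ is the set $M_\ell$ of
multisets of size $\ell$ on $\Z_N$. Each $\langle u\rangle$-orbit has exactly one member
with $y_0=0$. So $\mathcal C/u$ is the set of weak compositions of $N$ into $\ell$ parts
$\alpha_i=y_i-y_{i-1}$. If $y_0=0$ and $S$ has content $\alpha$, then
\begin{equation}\label{eq:wt}
\Sigma y=\wt(S)+N .
\end{equation}

\begin{lemma}\label{lem:two}
Let $\Gamma$ act on $Z$ with finitely many orbits, and suppose that $\langle u\rangle$
and $\langle v\rangle$ act freely. Then $u$ generates an action of $C_N$ on $Z/v$, and
$v$ generates an action of $C_\ell$ on $Z/u$. The two images of a point of $Z$ have
stabilizers of the same order. Moreover, every $\Gamma$-invariant function $\Phi$ on $Z$
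satisfies
\[
\frac1N\sum_{Z/v}\Phi=\frac1\ell\sum_{Z/u}\Phi .
\]
\end{lemma}
\begin{proof}
We have $\Gamma/\langle v\rangle\cong C_N$ and $\Gamma/\langle u\rangle\cong C_\ell$.
The stabilizer $H\subseteq\Gamma$ of a point meets $\langle u\rangle$ and
$\langle v\rangle$ trivially. It therefore maps isomorphically onto the stabilizer of
the image of the point in either quotient. So the $\Gamma$-orbit of the point
contributes $N/|H|$ elements to $Z/v$ and $\ell/|H|$ elements to $Z/u$.
\end{proof}

\subsection{From standard to semistandard tableaux}

Let $D$ be a rectangle sum with $N$ boxes, write $\kappa=\kappa(D)$, and let
$X\subseteq\SYT(D)$ be closed under $\partial$. Define
\begin{align*}
X_k&=\{T\in X:\cdes(T)=k\},\\
X[\ell]&=\{S\in\SSYT(D,\ell):\st(S)\in X\},\\
Y_\ell(X)&=\{(T,A)\in X\times M_\ell:\cDes(T)\subseteq A\}.
\end{align*}
By Lemma~\ref{lem:prom}, $\kprom_\ell$ acts on $X[\ell]$, and $C_N$ acts on $Y_\ell(X)$
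by $(T,A)\mapsto(\partial T,A+1)$. We say that $X$ \emph{sieves} if
$(X_k,\langle\partial\rangle,\sum_{T\in X_k}q^{\maj(T)-\kappa})$ is a CSP triple for
every $k$.

\begin{proposition}\label{prop:transfer}
Let $\ell\geq1$. If one of
\begin{equation}\label{eq:triples}
\Bigl(Y_\ell(X),C_N,\sum_{(T,A)}q^{\Sigma A-\kappa}\Bigr)
\quad\text{and}\quad
\Bigl(X[\ell],\langle\kprom_\ell\rangle,\sum_Sq^{\wt(S)-\kappa}\Bigr)
\end{equation}
is a CSP triple, then so is the other.
\end{proposition}
\begin{proof}
Let $Z=\{(T,y)\in X\times\mathcal C:\cDes(T)\subseteq\bar y\}$, with
$u(T,y)=(\partial T,uy)$ and $v(T,y)=(T,vy)$. Then $Z/v=Y_\ell(X)$.

When $y_0=0$, the set $\bar y$ contains $N$, so the condition on $T$ reads
$\Des(T)\subseteq\{y_1,\dots,y_{\ell-1}\}$. Thus standardization identifies $Z/u$ with
$X[\ell]$. After applying $v$, we restore $y_0=0$ by applying $u^{\alpha_\ell}$. This
replaces $T$ by $\partial^{\alpha_\ell}T$ and rotates $\alpha$. By Lemma~\ref{lem:prom},
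$v$ therefore acts on $X[\ell]$ as $\kprom_\ell$.

Let $\zeta$ be a primitive $r$th root of unity. The subgroup of order $r$ of a cyclic
group fixes a point exactly when $r$ divides the order of its stabilizer. By
Lemma~\ref{lem:two}, all stabilizer orders here divide both $N$ and $\ell$.

\noindent\textbf{Case $r\mid N$ and $r\mid\ell$}:
By \eqref{eq:shift}, $\zeta^{\Sigma y-\kappa}$ is $\Gamma$-invariant. By
Lemma~\ref{lem:two} and \eqref{eq:wt}, the value at $\zeta$ of the first polynomial is
$N/\ell$ times that of the second. By the same lemma, the numbers of fixed points have
the same ratio. So the two sieving conditions at $\zeta$ are equivalent.

\noindent\textbf{Case $r\mid N$ and $r\nmid\ell$}:
Only the first triple has a condition at $\zeta$, and there are no fixed points. The
polynomial vanishes at $\zeta$, since applying $u$ multiplies its value by
$\zeta^\ell\neq1$.

\noindent\textbf{Case $r\nmid N$ and $r\mid\ell$}:
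Only the second triple has a condition at $\zeta$. Again there are no fixed points, and
applying $v$ multiplies the value by $\zeta^{-N}\neq1$.
\end{proof}

\begin{theorem}[Transfer]\label{thm:transfer}
The set $X$ sieves if and only if the second triple in \eqref{eq:triples} is a CSP
triple for every $\ell\geq1$.
\end{theorem}
\begin{proof}
The case of a single row is trivial, so assume that $X_0$ is empty. Removing $\cDes(T)$
from $A$ gives an equivariant bijection
$Y_\ell(X)\to\bigsqcup_kX_k\times M_{\ell-k}$. Let $N=rd$ and let $\zeta$ be a primitive
$r$th root of unity. Then
\begin{equation}\label{eq:multi}
\sum_{j\geq0}t^j\sum_{A\in M_j}\zeta^{\Sigma A}
=\prod_{i=1}^N\frac1{1-t\zeta^i}=\frac1{(1-t^r)^d},
\end{equation}
and this is also the generating function of the multisets with $A+d=A$. Let $\delta_k$
be the value at $\zeta$ of the polynomial for $X_k$, minus the number of fixed points of
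$\partial^d$ in $X_k$. Let $\Delta_\ell$ be the corresponding difference for
$Y_\ell(X)$. Then
\[
\sum_{\ell\geq1}\Delta_\ell t^\ell=\frac1{(1-t^r)^d}\sum_{k\geq1}\delta_kt^k .
\]
So all $\delta_k$ vanish if and only if all $\Delta_\ell$ vanish. Now apply
Proposition~\ref{prop:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $X=\SYT(D)$, then $X[\ell]=\SSYT(D,\ell)$. So $\SYT(D)$ sieves by
Theorems~\ref{thm:rhoades} and~\ref{thm:transfer}. This proves the conjecture
\eqref{eq:conj}.

Next, suppose that $X\subseteq\SYT(D)$ and $X'\subseteq\SYT(D')$ both sieve. Let $X*X'$
be the set of tableaux in $\SYT(D\oplus D')$ whose two parts standardize to elements of
$X$ and $X'$. It is closed under $\partial$ by Lemma~\ref{lem:prom}(1). We have
$(X*X')[\ell]=X[\ell]\times X'[\ell]$, where $\kprom_\ell$ acts diagonally and both
$\wt$ and $\kappa$ are additive. A product of CSP triples is a CSP triple, so $X*X'$
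sieves by Theorem~\ref{thm:transfer}.

Finally, if $X$ sieves, then so does each $X_k$. The set in the theorem is obtained by
starting from $\SYT(R_1)_{k_1}$ and applying $X\mapsto(X*\SYT(R_j))_{k_j}$ for
$j=2,\dots,p$. Hence it sieves.
\end{proof}

\subsection{Profile refinement}

Under the usual bijection between $\SYT((n,n))$ and non-crossing matchings on $[2n]$,
promotion is rotation. The descents are the $i<2n$ for which $\{i,i+1\}$ is an edge, and
for $n\geq2$ the cyclic descents correspond to the short edges \cite[Section~4]{ALPU}.
So an element of $X[\ell]$ is a matching in $X$ together with a division of $[2n]$ into
$\ell$ possibly empty intervals, none of which contains an edge $\{i,i+1\}$. The map
$\kprom_\ell$ moves the last interval to the front.

\begin{proof}[Proof of Theorem~\ref{thm:prune}]
We use induction on $n$, the case $n=1$ being trivial. Let $n\geq2$, and let $X$ be
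nonempty with profile $(k,k_2,k_3,\dots)$. Let $X'$ be the set of matchings with $n-k$
edges and profile $(k_2,k_3,\dots)$. All elements of $X$ have $k$ cyclic descents, so
$Y_k(X)\cong X$. By Proposition~\ref{prop:transfer}, it suffices to prove the CSP for
$X[k]$.

In an element of $X[k]$, the $k$ cuts between cyclically consecutive intervals must pass
through the $k$ short edges. Deleting the first and last vertex of each interval removes
exactly these edges, and gives an element of $X'[k]$. Conversely, inserting a short edge
across each cut in an element of $X'[k]$ gives a matching whose short edges are exactly
the new ones. This is an equivariant bijection $X[k]\to X'[k]$. It lowers $\wt$ by
$k(k-1)$ and $\kappa$ by $k$, so it preserves $\wt-\kappa$ modulo $k$. If $n>k$, the CSP
for $X'[k]$ holds by induction and Theorem~\ref{thm:transfer}. If $n=k$, then $X'[k]$ is
a single point with $\wt=\kappa=0$.
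\end{proof}

\section{Arbitrary skew shapes}\label{sec:skew}

In this section $D$ is a skew shape with $N$ boxes which is not a connected ribbon. We
first evaluate $f_k^D$ at roots of unity, and then show that the values can be realized
as numbers of fixed points.

\subsection{Values at roots of unity}

Let $N=rd$. By \cite[I.5, Ex.~24]{Mac},
\[
V_r\sS_D=\sigma_r\,\sS_{D_r},\qquad\sigma_r\in\{0,1,-1\},
\]
where, if $\sigma_r\neq0$, the shape $D_r$ has $d$ boxes and is the direct sum of the
components of the $r$-quotient of $D$. By the Murnaghan--Nakayama rule, a shape is a
connected ribbon exactly when its Schur function has a nonzero scalar product with a
single power sum. Since
$\langle V_r\sS_D,\pP_d\rangle=\langle\sS_D,\pP_N\rangle=0$, the shape $D_r$ is not a
connected ribbon. Thus it has cyclic descents too.

\begin{proposition}\label{prop:eval}
Let $\zeta$ be a primitive $r$th root of unity. Then
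\[
\sum_kf_k^D(\zeta)\,t^k=\sigma_r\sum_{U\in\SYT(D_r)}t^{r\cdes(U)},
\]
where the right-hand side is zero if $\sigma_r=0$.
\end{proposition}
\begin{proof}
Let $\Phi(y)=\zeta^{\Sigma y}\,|\{T:\cDes(T)\subseteq\bar y\}|$ for $y\in\mathcal C$. If
$r\nmid\ell$, then $\sum_{M_\ell}\Phi=0$, because $u$ multiplies $\Phi$ by $\zeta^\ell$.
If $\ell=rj$, then $\Phi$ is $\Gamma$-invariant, and Lemma~\ref{lem:two} and
\eqref{eq:wt} give
\[
\sum_{M_\ell}\Phi=\frac N\ell\,\sS_D(1,\zeta,\dots,\zeta^{\ell-1})
=\frac dj\,(V_r\sS_D)(1^j).
\]
Multiply by $t^\ell$, sum over $\ell\geq1$, and use \eqref{eq:multi}. We obtain
\[
\frac1{(1-t^r)^d}\sum_kf_k^D(\zeta)\,t^k
=\sigma_r\sum_{j\geq1}\frac dj\,\sS_{D_r}(1^j)\,t^{rj}.
\]
Now compare with the same identity for the shape $D_r$, the root of unity $1$, and the
variable $t^r$.
\end{proof}

\subsection{A character from the Steinberg torus}

The Steinberg torus \cite{DPS} was related to affine ribbon Schur functions in
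\cite{ARR}. We add to this the action by translations. The telescoping of hook
multiplicities in the proof below is as in \cite{AHR}.

\begin{proposition}\label{prop:char}
Let $J\subseteq\Z_N$ be nonempty and invariant under a subgroup $H\subseteq\Z_N$. For
$\gamma\in H$ of order $r$, put
\[
\chi(\gamma)=\langle V_r\sS_D,\tilde\sS_{J\cap[N/r]}\rangle,
\]
where $J\cap[N/r]$ is regarded as a subset of $\Z_{N/r}$. Then $\chi$ is the character
of a (possibly zero) representation of $H$.
\end{proposition}
\begin{proof}
The hyperplanes $x_i-x_j\in\Z$ triangulate $E=\R^N/\R(1,\dots,1)$. The vertices form the
image $P$ of $\Z^N$. The \emph{type} of a vertex is its coordinate sum modulo $N$, and
the vertices of a simplex have distinct types. Let $Q\subseteq P$ be the lattice of
vertices of type zero. The Steinberg torus is the cell complex $\tor=E/Q$, of dimension
$N-1$. It has commuting actions of $\mathfrak S_N$, by permuting coordinates, and of
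$P/Q\cong\Z_N$, by translations.

The cells with type set $I=\{i_1<\dots<i_e\}$ correspond to the ordered set partitions
$(B_1,\dots,B_e)$ of $[N]$ with $|B_j|=i_{j+1}-i_j$, where $i_{e+1}=i_1+N$. Here the
step from the vertex of type $i_j$ to the next vertex is the indicator vector of $B_j$.
Orient each cell by increasing type.

Put $k=|J|$. Let $\tor_J$ be the subcomplex of cells whose types lie in $J$. It has
dimension $k-1$ and is stable under $\mathfrak S_N\times H$. We apply the exact functor
$\Hom_{\mathfrak S_N}(\mathcal S^D,-)$ to its complex cellular chains, where
$\mathcal S^D$ is the skew Specht module. Let $\mathcal L(\gamma)$ be the alternating
sum of the traces of $\gamma\in H$. We compute it in two ways.

\noindent\textbf{On chains}:
Let $\gamma$ have order $r$. Only type sets $I$ with $I+\gamma=I$ contribute. Put
$I'=I\cap[N/r]$. Then $\gamma$ permutes both the types and the blocks in $|I'|$ cycles
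of length $r$. The dimension and the orientation together give the sign
$(-1)^{|I|-1}(-1)^{|I|-|I'|}=(-1)^{|I'|-1}$. On $\bigotimes_j\mathrm{Sym}^{|B_j|}$, the
trace of this permutation of the factors composed with $\mathrm{diag}(x)$ is
$\hH_{I'}(x_1^r,x_2^r,\dots)$. By Schur--Weyl duality, the trace of the block
permutation on our multiplicity space is therefore
$\langle\sS_D,\hH_{I'}(x_1^r,x_2^r,\dots)\rangle=\langle V_r\sS_D,\hH_{I'}\rangle$.
Summing over $I$ gives
\[
\mathcal L(\gamma)=(-1)^{k/r-1}\chi(\gamma).
\]

\noindent\textbf{On homology}:
Every simplex is the join of its face with types in $J$ and its face with types outside
$J$. So $\tor\setminus\tor_J$ deformation retracts onto $\tor_{[N]\setminus J}$, which
has dimension $N-k-1$. By Poincar\'e--Lefschetz duality,
\[
H_i(\tor,\tor_J)\cong H^{N-1-i}(\tor\setminus\tor_J)=0\qquad\text{for }i\leq k-1 .
\]
Hence $H_i(\tor_J)\to H_i(\tor)$ is bijective for $i<k-1$ and surjective for $i=k-1$.
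Let $K$ be the kernel for $i=k-1$, and let $\psi$ be the character of $H$ on
$\Hom_{\mathfrak S_N}(\mathcal S^D,K)$.

Translations act trivially on $H_i(\tor)=\bigwedge^i(E\otimes\mathbb C)$, which is the
Specht module of the hook $(N-i,1^i)$. Its multiplicity in $\mathcal S^D$ is the number
of $T\in\SYT(D)$ with $\Des(T)=[i]$. This number is
\[
F_D([i])+F_D([i]\cup\{N\})=F_D([i])+F_D([i+1]).
\]
As $F_D(\emptyset)=0$, the alternating sum over $0\leq i\leq k-1$ telescopes, and
\[
\mathcal L(\gamma)=(-1)^{k-1}\bigl(\psi(\gamma)+F_D([k])\bigr).
\]

It follows that $\chi(\gamma)=(-1)^{k-k/r}\bigl(\psi(\gamma)+F_D([k])\bigr)$. The first
factor is the sign of $\gamma$ as a permutation of $J$, which is a linear character of
$H$. The second factor is a character, since $F_D([k])\geq0$.
\end{proof}

\subsection{Existence of the action}

We use the standard orbit-counting criterion for realizing prescribed numbers of fixed
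points; see \cite{AA}.

\begin{proof}[Proof of Theorem~\ref{thm:skew}]
Clearly (c) implies (b), and (b) implies (a). Assume (a). Proposition~\ref{prop:eval} at
$t=1$ shows that
\begin{equation}\label{eq:sign}
\sigma_r=\zeta^c\quad\text{whenever $r\mid g$, $\sigma_r\neq0$ and $\zeta$ has order $r$.}
\end{equation}
Let $G\subseteq\Z_N$ be the subgroup of order $g$. Fix a nonempty $J\subseteq\Z_N$, and
let its stabilizer $H\subseteq G$ have order $b$. For $r\mid b$, put
$F_r=F_{D_r}(J\cap[N/r])$ if $\sigma_r\neq0$, and $F_r=0$ otherwise.

\textbf{Claim:} There is an $H$-set $W$ in which the subgroup of order $r$ has exactly
$F_r$ fixed points, for all $r\mid b$.

By M\"obius inversion, the number of orbits with stabilizer of order $r$ has to be
\[
o_r=\frac rb\sum_{s\mid b/r}\mu(s)F_{rs},
\]
and $W$ exists if all $o_r$ are non-negative integers. If $\sigma_r=0$, then
$V_{rs}\sS_D=0$ for all $s$, so $o_r=0$. Let $\sigma_r\neq0$. Apply
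Proposition~\ref{prop:char} to the shape $D_r$, the set $J\cap[N/r]$ and the subgroup of
$\Z_{N/r}$ of order $b/r$. Identify this subgroup with the group of $(b/r)$th roots of
unity. By \eqref{eq:fibre}, we get a character with
\[
\chi(\omega)=\sigma_r\sigma_{rs}F_{rs}\qquad\text{for $\omega$ of order $s$.}
\]

We show that there is an integer $c'$ with $\sigma_r\sigma_{rs}=\omega^{c'}$ whenever
$\sigma_{rs}\neq0$. Write $\omega=\zeta^r$ with $\zeta$ of order $rs$. By
\eqref{eq:sign}, $\sigma_{rs}=\zeta^c$ and $\sigma_r=\zeta^{sc}=\sigma_{rs}^s$. If
$\sigma_r=1$, then $r\mid c$ by \eqref{eq:sign}, and $c'=c/r$ works. If $\sigma_r=-1$,
then $\sigma_{rs}=-1$, and $c'=0$ works.

Hence $\omega\mapsto\omega^{-c'}\chi(\omega)=F_{rs}$ is a character. The primitive $s$th
roots of unity sum to $\mu(s)$, so $o_r$ is the multiplicity of the linear character
$\omega\mapsto\omega$ in it. This proves the claim.

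Now choose one $J$ from each $G$-orbit of nonempty subsets. The induced $G$-set
$G\times_HW$ maps equivariantly onto the orbit of $J$ (or is empty). Each fibre is a
copy of $W$, of size $F_1=F_D(J)$. Identify the fibre over $J'$ with
$\{T:\cDes(T)=J'\}$ in any way. This defines an action of $G$ on $\SYT(D)$, and we let
$\rho$ be the action of $N/g\in G$. It shifts cyclic descent sets by $N/g$.

Let $r\mid g$, let $d=N/r$ and let $\zeta$ have order $r$. A tableau fixed by
$\rho^{g/r}$ has a cyclic descent set $J'$ with $J'+d=J'$. If $\sigma_r=0$, there are no
fixed tableaux, and $f_k^D(\zeta)=0$. Otherwise, each such $J'$ carries
$F_{D_r}(J'\cap[d])$ fixed tableaux, since $F_{D_r}$ is invariant under rotation. So the
number of fixed points in $\SYT_{\cdes}(D,k)$ is
\[
|\{U\in\SYT(D_r):r\cdes(U)=k\}|=\sigma_rf_k^D(\zeta)=\zeta^{-c}f_k^D(\zeta),
\]
by Proposition~\ref{prop:eval} and \eqref{eq:sign}.
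\end{proof}

If all row lengths of $D$ are multiples of $g$, then (b) holds with $c=0$ by
\cite[Thm.~46]{APRU}. We obtain the following refinement of that theorem.

\begin{corollary}
Suppose that $D$ is not a connected ribbon and that $g$ divides all its row lengths.
Then some action of $C_g$ shifts cyclic descent sets by $N/g$ and makes
$(\SYT_{\cdes}(D,k),C_g,f_k^D(q))$ a CSP triple for every $k$.
\end{corollary}

With $g=n$, this applies to the shapes $(n+s,n)/(s)$ for $0\leq s\leq n$ and
$s\neq n-1$. These are the shapes used in \cite{ALPU} to interpolate between types $A$
and $B$.

\begin{problem}
Find an explicit action $\rho$ as in Theorem~\ref{thm:skew}(c) for shapes other than
rectangle sums.
\end{problem}

\section{Tableaux with uniform content}\label{sec:uniform}

Here we prove Theorem~\ref{thm:uniform}. The transfer theorem is replaced by a discrete
Fourier transform. In Lie-theoretic terms, we use the Verlinde formula together with the
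fixed point structures studied in \cite{FSS,GW}. We prove the identities that we need.

\subsection{Affine crystals}

Let $B=\SSYT(D,N)$, let $B_0\subseteq B$ be the set of tableaux of content $(a^N)$, and
write $\partial=\kprom_N$ and $\kappa=\kappa(D)$. We may assume that all rectangles of
$D$ have at most $N$ rows, as otherwise $B$ is empty. If all have exactly $N$ rows, then
$B$ is one tableau, with $\maj=\kappa$. So let $w\geq1$ be the largest width of a
rectangle with fewer than $N$ rows.

For $i<N$, bracket the letters $i+1$ and $i$ as in the definition of $\des_i$. Let
$\eps_i(S)$ and $\phi_i(S)$ count the unmatched letters $i+1$ and $i$, respectively. The
operator $\tilde f_i$ changes the last unmatched $i$ to $i+1$, and $\tilde e_i$ is its
partial inverse. These notions extend to all $i\in\Z_N$, with
$\partial\tilde f_i=\tilde f_{i+1}\partial$. This makes $B$ a tensor product of
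Kirillov--Reshetikhin crystals of type $A_{N-1}^{(1)}$ \cite{Sh}, where a rectangle with
$N$ rows gives a trivial factor. Operators at non-adjacent nodes commute and preserve
each other's string lengths.

For $\Lambda\in\mathbb N^{N}$, write $|\Lambda|=\sum_i\Lambda_i$ for its \emph{level},
and $\langle\Lambda\rangle=\sum_ii\Lambda_i$. We compare such vectors entrywise. For
$S\in B_0$ we have $\des_i(S)=a-\eps_i(S)$, so
\begin{equation}\label{eq:stats}
\cdes(S)=aN-|\eps(S)|,\qquad
\maj(S)\equiv a\binom N2-\langle\eps(S)\rangle\pmod N .
\end{equation}
We use two known facts.
\begin{enumerate}
\item[(K1)] A rectangle of width $n$ with fewer than $N$ rows gives a perfect crystal of
level $n$ \cite{KMN}. In particular $|\eps|\geq n$ on it. Since $|\eps|=|\phi|$, the
tensor product rule gives $|\eps(S)|\geq w$ for all $S\in B$.
\item[(K2)] Let $B(\Lambda)$ be the highest weight crystal, with highest element
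$u_\Lambda$. If $|\Lambda|\geq w$, then $B\otimes B(\Lambda)$ is a direct sum of highest
weight crystals of level $|\Lambda|$; see \cite[Appendix~A]{KMPY} and
\cite[Thm.~2]{SS}. We use the tensor convention of \cite{SS}.
\end{enumerate}

Fix $\Lambda$ with $|\Lambda|\geq w$. If $\eps_i(S)>\Lambda_i$, let $\tau_iS$ be the
mirror image of $S$ in the part of its $i$-string on which $\eps_i>\Lambda_i$. Thus
\begin{equation}\label{eq:tau}
\tau_iS=\tilde f_i^{\,\Lambda_i+1+\phi_i(S)-\eps_i(S)}S,
\end{equation}
where negative powers of $\tilde f_i$ are powers of $\tilde e_i$. The next lemma is a
rotation-equivariant version of the cancellation rules in \cite{Li,SS}.

\begin{lemma}\label{lem:select}
To each $S\in B$ with $\eps(S)\not\leq\Lambda$ one can assign a set
$\emptyset\subsetneq I(S)\subsetneq\Z_N$ with the following properties.
\begin{enumerate}
\item If $i\in I(S)$, then $\eps_i(S)>\Lambda_i$ and $I(\tau_iS)=I(S)$.
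\item If $\Lambda$ has period $d$, then $I(\partial^dS)=I(S)+d$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the tensor product rule, $\eps_i(S\otimes u_\Lambda)=\max(0,\eps_i(S)-\Lambda_i)$.
When this is positive, the $i$-string of $S\otimes u_\Lambda$ consists of the
$S'\otimes u_\Lambda$ with $S'$ in the $i$-string of $S$ and $\eps_i(S')\geq\Lambda_i$.

By (K2), $S\otimes u_\Lambda$ lies in a copy of some $B(\Lambda')$. Realize
$B(\Lambda')$ by Littelmann's paths, generated from the straight path
$t\mapsto t\Lambda'$ \cite{Li,Ka}. For a path $\pi$, put
$\theta_i(t)=\langle\pi(t),\alpha_i^\vee\rangle$, where $\alpha_i^\vee$ is the simple
coroot. We need the following properties of this model. The minimum of $\theta_i$ is
$-\eps_i(\pi)$. The operator $\tilde f_i$ does not alter $\pi$ before the last time at
which this minimum is attained. Finally, $\sum_i\theta_i(t)=t|\Lambda|$.

Let $\pi$ be the path of $S\otimes u_\Lambda$. Let $t_0$ be the first time at which some
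$\theta_i$ equals $-1$, and let $I(S)=\{i:\theta_i(t_0)=-1\}$. This set is nonempty, and
it is proper because $\sum_i\theta_i(t_0)\geq0$.

Let $i\in I(S)$. Start with the path in the $i$-string of $\pi$ that has $\eps_i=1$, and
apply $\tilde f_i$ repeatedly. No step alters the path up to the first time at which
$\theta_i=-1$. So this time is $t_0$, and all paths in the string with $\eps_i\geq1$
agree on $[0,t_0]$. This proves (1).

For (2), write $S\otimes u_\Lambda$ as a product of operators $\tilde f_i$ applied to a
highest weight element $S^0\otimes u_\Lambda$. Then $\partial^dS\otimes u_\Lambda$
arises from $\partial^dS^0\otimes u_\Lambda$ by the same operators with indices shifted
by $d$, and the highest weight is rotated by $d$. Hence $\theta_{i+d}$ for $\partial^dS$
equals $\theta_i$ for $S$.
\end{proof}

\subsection{Counting fixed points of bounded level}

For $L\geq d\geq1$, let $\Omega(L,d)$ be the set of $d$-element sets $z$ of $L$th roots
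of unity, each listed in some order. For $x\in\Z^d$, put
\[
A_z(x)=\det\bigl(z_i^{x_j}\bigr)_{i,j=1}^d,\qquad \Pi(z)=z_1\cdots z_d .
\]
As $x$ ranges over the $d$-subsets of $\Z_L$, the matrix $\bigl(L^{-d/2}A_z(x)\bigr)$ is
unitary, since it is an exterior power of the Fourier matrix.

We set $x_{d+1}=x_1-L$, and call $x$ \emph{regular} if $x_1>\dots>x_d>x_{d+1}$. A
regular vector is determined by its set of residues modulo $L$ and its sum. Indeed, the
regular vectors with given residues form one orbit of $x\mapsto(x_2,\dots,x_{d+1})$,
which changes the sum by $L$.

Now let $N=rd$, and let $\Lambda$ have period $d$ and level $\ell$. Put $L=\ell/r+d$,
and choose $x^\Lambda\in\Z^d$ with $x^\Lambda_i-x^\Lambda_{i+1}=\Lambda_i+1$ for
$1\leq i\leq d$. Define
\[
n_r(\Lambda)=|\{S\in B_0:\partial^dS=S,\ \eps(S)\leq\Lambda\}| .
\]

\begin{lemma}\label{lem:count}
If $\ell\geq w$ and $\zeta$ is a primitive $r$th root of unity, then
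\[
n_r(\Lambda)=\frac{\zeta^{-\kappa}}{L^d}\sum_{z\in\Omega(L,d)}
(V_r\sS_D)(z)\,\Pi(z)^{-a}\,|A_z(x^\Lambda)|^2 .
\]
\end{lemma}
\begin{proof}
For $S\in B$ fixed by $\partial^d$, let $x^S=x^\Lambda+(\alpha_1(S),\dots,\alpha_d(S))$.
Theorem~\ref{thm:rhoades} and the symmetry of $V_r\sS_D$ give
\begin{equation}\label{eq:alt}
\zeta^{-\kappa}(V_r\sS_D)(z)\,A_z(x^\Lambda)=\sum_{\partial^dS=S}A_z(x^S).
\end{equation}
For $1\leq i\leq d$ we have
\begin{equation}\label{eq:gap}
x^S_i-x^S_{i+1}=\Lambda_i+1+\phi_i(S)-\eps_i(S).
\end{equation}

We show that the terms of \eqref{eq:alt} with $\eps(S)\not\leq\Lambda$ cancel. For such
$S$, Lemma~\ref{lem:select} shows that $I(S)$ is a nonempty proper union of residue
classes modulo $d$. So there are no such terms if $d=1$. If $d\geq2$, let $i$ be the
least element of $I(S)$, and put
\[
\tau S=\tau_i\tau_{i+d}\cdots\tau_{i+(r-1)d}\,S .
\]
The nodes involved are pairwise non-adjacent, so the factors commute. Hence $\tau S$ is
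fixed by $\partial^d$. Also $I(\tau S)=I(S)$, so $\tau$ is an involution. By
\eqref{eq:tau} and \eqref{eq:gap}, $\tau$ exchanges $x^S_i$ and $x^S_{i+1}$. For $i=d$,
this means that it exchanges $x^S_1$ and $x^S_d$ modulo $L$. In either case
$A_z(x^{\tau S})=-A_z(x^S)$, which gives the cancellation.

For the remaining $S$, the vector $x^S$ is regular by \eqref{eq:gap}. It has the same
sum as the regular vector $x'=x^\Lambda+(a,\dots,a)$. So $x^S$ and $x'$ have the same
residues if and only if $S\in B_0$. Multiply \eqref{eq:alt} by
$L^{-d}\,\overline{A_z(x')}=L^{-d}\,\Pi(z)^{-a}\,\overline{A_z(x^\Lambda)}$, and sum over
$z$. Unitarity gives the formula.
\end{proof}

\subsection{The refined CSP}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $N=rd$, and let $\zeta$ be a primitive $r$th root of unity. Put
$\eta=\zeta^{\binom N2}=(-1)^{(r-1)d}$. We claim that for all $\ell\geq0$,
\begin{equation}\label{eq:level}
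\eta^a\zeta^{-\kappa}\sum_{|\Lambda|=\ell}\zeta^{-\langle\Lambda\rangle}n_1(\Lambda)
=\sum_{\substack{|\Lambda|=\ell\\ \Lambda\text{ has period }d}}n_r(\Lambda).
\end{equation}

\noindent\textbf{Case $\ell<w$}: Both sides vanish by (K1).

\noindent\textbf{Case $r\nmid\ell$}: The sum on the right is empty. Rotating $\Lambda$
preserves $n_1(\Lambda)$ and adds $\ell$ to $\langle\Lambda\rangle$ modulo $N$, so the
left-hand side vanishes too.

\noindent\textbf{Case $\ell\geq w$ and $r\mid\ell$}: Let $L=\ell/r+d$. A $d$-periodic
$\Lambda$ of level $\ell$, together with a choice of $x_1^\Lambda\in\Z_L$, is the same
as a $d$-subset of $\Z_L$ with a marked element. So summing a translation invariant
function of $x^\Lambda$ over $\Lambda$ gives $d/L$ times its sum over all $d$-subsets.
By Lemma~\ref{lem:count} and unitarity, the right-hand side of \eqref{eq:level} equals
\begin{equation}\label{eq:right}
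\zeta^{-\kappa}\,\frac dL\sum_{z\in\Omega(L,d)}(V_r\sS_D)(z)\,\Pi(z)^{-a}.
\end{equation}

On the left we use Lemma~\ref{lem:count} with $(r,d,L)$ replaced by $(1,N,rL)$. The sum
of the entries of $x^\Lambda\in\Z^N$ is $\langle\Lambda\rangle+\binom N2$ modulo $N$.
Hence, for $y\in\Omega(rL,N)$,
\[
\zeta^{-\langle\Lambda\rangle}|A_y(x^\Lambda)|^2
=\eta\,A_{\zeta^{-1}y}(x^\Lambda)\,\overline{A_y(x^\Lambda)} .
\]
This is a translation invariant function of the residues of $x^\Lambda$ modulo $rL$. By
unitarity, its sum over all $N$-subsets of $\Z_{rL}$ is zero unless $\zeta y=y$ as sets.
If $\zeta y=y$, then multiplication by $\zeta^{-1}$ permutes $y$ in $d$ cycles of length
$r$. This permutation has sign $\eta$, so the sum is $(rL)^N$. Therefore
\[
\sum_{|\Lambda|=\ell}\zeta^{-\langle\Lambda\rangle}n_1(\Lambda)
=\frac N{rL}\sum_{\zeta y=y}\sS_D(y)\,\Pi(y)^{-a}.
\]
Each such $y$ is the set of all $r$th roots of the elements of a unique
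$z\in\Omega(L,d)$. Then $\sS_D(y)=(V_r\sS_D)(z)$ and $\Pi(y)=\eta\,\Pi(z)$. So the
left-hand side of \eqref{eq:level} also equals \eqref{eq:right}, and the claim is
proved.

Multiply \eqref{eq:level} by $t^\ell$ and sum over $\ell$. For each tableau $S$ counted,
write $\Lambda=\eps(S)+A$ and regard $A$ as a multiset on $\Z_N$. On the right,
$\eps(S)$ has period $d$, and hence so does $A$. By \eqref{eq:multi}, the sum over $A$
gives the factor $(1-t^r)^{-d}$ on both sides. Cancelling it and using \eqref{eq:stats},
we get
\[
\sum_{S\in B_0}\zeta^{\maj(S)-\kappa}\,t^{aN-\cdes(S)}
=\sum_{\substack{S\in B_0\\ \partial^dS=S}}t^{aN-\cdes(S)} .
\]
Comparing coefficients of $t^{aN-k}$ proves the theorem.
\end{proof}

\begin{example}
Let $D=(2)\oplus(2)\oplus(2)$, $N=3$ and $a=2$. The $21$ tableaux form seven free
orbits. Three of these orbits have $\cdes=3$. On them, $(\des_1,\des_2,\des_3)$ is a
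rotation of $(1,1,1)$, $(2,1,0)$ and $(0,1,2)$, and $\maj$ is congruent to $0$, $1$ and
$2$ modulo $3$, respectively. So the union of the three orbits gives a CSP triple,
although none of them does on its own.
\end{example}

\begin{problem}
The CSP in \cite{FK} holds for every periodic content. Does it have a refinement by
cyclic descents when the content is not uniform?
\end{problem}

\end{document}
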